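\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\0}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\done}{\hfill$\blacksquare$}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Downward FKG measures and a question of Liggett}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for measures on $\{0,1\}^S$,
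\[
\mbox{downward FKG implies downward conditional association if and only if $|S|\leq 4$.}
\]
This answers a question of T.\ Liggett from 2005. We also show that a
finite-range spin system on $\Z^d$ preserves the downward FKG property if and
only if its death rates are constant and its birth rates are additive. The
proofs follow J.\ Kahn in studying positive association through its pairs of
independent events.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

In 2005, Liggett \cite{Liggett} compared two conditional forms of positive
association, the downward FKG property and downward conditional association.
He proved that they agree on three sites, and asked whether they always do.
He also gave necessary conditions and sufficient conditions for a spin system to
preserve the downward FKG property, and pointed out the wide gap between them.
We know of no later progress on either problem. Here we

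\mn
(i) answer the question, for every number of sites (Theorem~\ref{TDCA});

\mn
(ii) close the gap for finite-range systems on $\Z^d$, and for any system
with two sites to spare (Theorem~\ref{Tspin}); and

\mn
(iii) trace both results to statements about \emph{independent} increasing
events (Lemmas~\ref{Lfour} and \ref{Ltest}), in the manner of Kahn \cite{Kahn}.

\mn
\emph{Background.}
Let $S$ be a set of \emph{sites}, finite unless we say otherwise, and let $X$
be a random subset of $S$, with law $\mu$ and indicators
$X_i=\one_{\{i\in X\}}$. We call $\mu$ \emph{positively associated} (PA) if
$\mu(\A\cap\B)\geq\mu(\A)\mu(\B)$ for all increasing $\A,\B\sub 2^S$. Product
measures are PA by Harris' Inequality \cite{Harris}, and so are measures
satisfying the lattice condition of \cite{FKG}.

For $A\sub S$, write $0_A$ for the event $\{X\cap A=\0\}$ and $\mu_A$ for
$\mu(\cdot\mid 0_A)$, regarded as a measure on $2^{S\sm A}$. Following Liggett
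and Steif \cite{LS}, say $\mu$ is \emph{downward FKG} (dFKG) if
\[
\mbox{\emph{$\mu_A$ is PA whenever $\mu(0_A)>0$.}}
\]
The basic example is the upper invariant measure of the contact process. It
violates the lattice condition, but is dFKG by a theorem of van den Berg,
H\"aggstr\"om and Kahn \cite{BHK}, and this is the key to the stochastic
domination results of \cite{LS,BB}. (On an infinite $S$, a measure is said to
have one of our properties if all its finite marginals do.)

A function $\beta$ on $2^S$ is \emph{submodular} if
$\beta(x\cup y)+\beta(x\cap y)\leq\beta(x)+\beta(y)$ for all $x,y$. Let
$\mu^\beta$ be the probability measure proportional to $e^{-\beta}\mu$. Then
$\mu$ is \emph{downward conditionally associated} (DCA) if
\[
\mbox{\emph{$\mu^\beta$ is PA for every increasing submodular $\beta$.}}
\]
This is Liggett's definition, with $e^{-\beta}$ in place of his $h$. He observed
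that
\[
\mbox{lattice condition}\ \Rightarrow\ \mbox{DCA}\ \Rightarrow\
\mbox{dFKG}\ \Rightarrow\ \mbox{PA},
\]
and showed that for $|S|=3$ the outer implications are strict and the middle one
is an equivalence. His question\footnote{It follows display (1.12) in
\cite{Liggett}. We use the numbering of the arXiv version.} is whether the
middle implication is strict for larger $S$.

\begin{thm}\label{TDCA}
If $|S|\leq 4$, then every dFKG measure on $2^S$ is DCA. If $|S|\geq 5$, then
some dFKG measure on $2^S$ is not DCA.
\end{thm}

\noindent
Symmetry does not restore the equivalence: we will also exhibit a translation
invariant, finitely dependent measure on $\{0,1\}^{\Z}$ that is dFKG but not DCA.

\mn
\emph{Spin systems.}
Every function $\beta$ on $2^S$ can be written in exactly one way as
\begin{equation}\label{expand}
\beta(x)=c_\0+\sum_{\0\neq A\sub S}c_A\one_{\{x\cap A\neq\0\}},
\end{equation}
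and we call $\beta$ \emph{additive} if $c_A\geq0$ for all $A\neq\0$. Additive
functions are increasing and submodular. The converse fails once there is a set
$T$ of three sites, since
\begin{equation}\label{mdef}
m(x):=\min\{|x\cap T|,2\}
=\sum_{A\sub T,\ |A|=2}\one_{\{x\cap A\neq\0\}}-\one_{\{x\cap T\neq\0\}}.
\end{equation}

In a \emph{spin system} on a countable $S$, a site $u$ joins the current set $x$
at the \emph{birth rate} $\beta_u(x)$ and leaves it at the \emph{death rate}
$\delta_u(x)$. We assume that these rates depend only on $x\cap(N_u\sm\{u\})$,
where $N_u$ is a finite set containing $u$, and that the rates and the sizes
$|N_u|$ are uniformly bounded (see \cite{IPS} for the construction). The system
\emph{preserves} a property if its law has that property at all times whenever
the initial law does.

Harris \cite{Harris2} proved that PA is preserved when birth rates are
increasing and death rates are decreasing. For finite $S$, Liggett
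\cite[Theorems 1.8 and 1.13]{Liggett} proved that, with constant death rates,
\begin{itemize}
\item additive birth rates (with $c_\0=0$) preserve dFKG, and
\item increasing submodular birth rates preserve DCA.
\end{itemize}
His conditions for DCA are essentially necessary. For dFKG, his necessary
condition on births (for a system whose only nonzero rate is a single
$\beta_u$) is again that $\beta_u$ be increasing and submodular. So the gap is
that between submodular and additive.

Say a system \emph{has room} if for each $u$ there are sites $a,b$ with
$N_u,N_a,N_b$ pairwise disjoint. Finite-range systems on $\Z^d$, or on a torus
that is large compared with the range, have room. So does any system to which
we have added two idle sites.

\begin{thm}\label{Tspin}
A spin system with room preserves dFKG if and only if each $\delta_u$ is
constant and each $\beta_u$ is additive.
\end{thm}

\noindent
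The new part is ``only if.'' Some hypothesis like room is needed, as the first
half of the next statement shows.

\begin{cor}\label{Csmall}
If $|S|\leq5$, then every spin system on $S$ with constant death rates and
increasing submodular birth rates preserves dFKG. For $|S|\geq6$ this is false.
\end{cor}

\noindent
Our results do not give an exact criterion for the remaining systems:

\begin{question}
\emph{Which spin systems without room preserve dFKG when $|S|\geq6$?}
\end{question}

\mn
\emph{Independent pairs.}
From now on script capitals denote increasing events other than $\0$ and $2^S$,
and $\A\B$ means $\A\cap\B$. As in \cite{Kahn}, $\min(\A)$ is the set of minimal
members of $\A$, and $Z(\A)$ is their union. Thus $Z(\A)$ is the set of sites on
which $\A$ depends. For a strictly positive product measure,
\begin{equation}\label{basic}
\mbox{$\A$ and $\B$ are independent}\ \Longleftrightarrow\ Z(\A)\cap Z(\B)=\0.
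\end{equation}
Kahn \cite{Kahn} combined \eqref{basic} with an analysis of minimal members to
show that some PA measures are not increasing images of product measures.
(Gladkov \cite{Gladkov} then showed that some are not even limits of such
images.) The idea we take from \cite{Kahn} is to distinguish two notions of
positive dependence by what they say about independent pairs, and to control
those pairs by \eqref{basic}.

This suits Liggett's question because, as $t$ grows, $\mu^{t\beta}$ can only
stop being PA at a moment when some pair is independent. For the first half of
Theorem~\ref{TDCA} we extend one direction of \eqref{basic}:

\begin{lemma}\label{Lfour}
Let $\mu$ be a strictly positive dFKG measure on at most four sites. If $\A$
and $\B$ are independent, then $Z(\A)\cap Z(\B)=\0$.
\end{lemma}

For the second half, and for Theorem~\ref{Tspin}, we use a quantitative form of
\eqref{basic} to build a measure with just one independent pair. A small
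perturbation of that measure detects any failure of additivity:

\begin{lemma}\label{Ltest}
Let $S=T\cup\{a,b\}$, with $a,b$ distinct and not in $T$, and let $\beta$ be a
function on $2^T$ that is not additive. Then there is a dFKG measure on $2^S$
under which $X_a$ and $X_b$ are independent and
\[
\E\big[(X_a-\E X_a)(X_b-\E X_b)\,\beta(X\cap T)\big]>0.
\]
\end{lemma}

\mn
\emph{Aside.}
Chan and Pak \cite{CP} recently determined the cases of equality in the FKG
inequality; their paper also gives the history of \eqref{basic}. Their theorem
assumes the lattice condition, so it does not contain Lemma~\ref{Lfour}. It is
also not true in general that PA can be checked on pairs with disjoint $Z$'s, as
Weininger \cite{Weininger} showed.

\medskip
The proofs are in Section~\ref{Proofs}, starting with the case of four sites.
Differentiating a vanishing covariance, as we do there, is also the
method behind Liggett's necessary conditions.

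\section{Proofs}\label{Proofs}

The class of dFKG measures is closed, being defined by weak polynomial
inequalities. It is preserved by taking marginals and by conditioning on $0_A$.
Also,
\begin{equation}\label{union}
\mbox{a union of independent dFKG random sets is dFKG.}
\end{equation}
Indeed, the sets remain independent given $0_A$, and increasing functions of
independent PA families are PA \cite{EPW}. In particular we may always adjoin
independent sites.

Strictly positive measures are dense among dFKG measures. To see this, first
mix $\mu$ with a little of the point mass at $\0$. This replaces each
$\mu_A(\D)$ by $\lambda\mu_A(\D)$, with $\lambda\in[0,1]$ depending only on $A$,
so it preserves dFKG. Then take the union with a product measure of small
positive density.

Suppose $\A$ and $\B$ are independent under $\mu$, with probabilities
$p,q\in(0,1)$. For a function $\varphi$ on $2^S$, set
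\[
\Delta(\varphi)=\E\big[(\one_\A-p)(\one_\B-q)\,\varphi\big].
\]
Then $\Delta$ vanishes on constants, and
\begin{equation}\label{deriv}
\frac{d}{dt}\Big|_{t=0}\Cov_{\mu^{t\beta}}(\one_\A,\one_\B)=-\Delta(\beta).
\end{equation}
If $\nu_{ij}$ is the law of $X$ given $\one_\A=i$ and $\one_\B=j$, then
\begin{equation}\label{cells}
\Delta(\varphi)=p(1-p)q(1-q)\,
\big[\nu_{11}(\varphi)-\nu_{10}(\varphi)-\nu_{01}(\varphi)+\nu_{00}(\varphi)\big].
\end{equation}
In the next two observations $\mu$ is strictly positive and dFKG, and $\preceq$
is stochastic domination.

\mn
\emph{Observation 1.}
$\nu_{00}\preceq\nu_{10}\preceq\nu_{11}$ and
$\nu_{00}\preceq\nu_{01}\preceq\nu_{11}$.

\mn
\emph{Proof.}
For any $\D$ we have $\mu(\A\B\D)\geq\mu(\A)\mu(\B\D)$, which by independence
says $\nu_{11}(\D)\geq\mu(\D\mid\B)$. The right side is a proper convex
combination of $\nu_{11}(\D)$ and $\nu_{01}(\D)$, so $\nu_{01}\preceq\nu_{11}$.
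The same argument for the complementary decreasing events gives
$\nu_{00}\preceq\nu_{10}$. Now interchange $\A$ and $\B$.\qed

\mn
\emph{Observation 2.}
If $\beta$ is additive, then $\Delta(\beta)\leq0$.

\mn
\emph{Proof.}
By \eqref{expand} it suffices to show $\Delta(\one_{0_A})\geq0$. We have
\[
\Delta(\one_{0_A})=\mu(0_A)\big[\Cov(\one_\A,\one_\B\mid 0_A)
+(\mu(\A\mid 0_A)-p)(\mu(\B\mid 0_A)-q)\big].
\]
The covariance is nonnegative since $\mu_A$ is PA, and the two factors in the
last product are nonpositive since $\mu$ is PA.\qed

\mn
\emph{\textbf{Proof of Lemma~\ref{Lfour}.}}
Adjoining independent fair bits, we may assume $|S|=4$. Among counterexamples
$(\mu,\A,\B)$, choose one with $|Z(\A)|+|Z(\B)|$ as small as possible. Each of
the statements below also holds with $\A$ and $\B$ interchanged.

First,
\begin{equation}\label{minmax}
\mbox{minimal members of $\A$ lie outside $\B$, and maximal nonmembers of $\A$ lie in $\B$.}
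\end{equation}
For if $x\in\min(\A)$ lies in $\B$, then the decreasing event $\{X\sub x\}$ has
positive probability under $\nu_{11}$ and probability zero under $\nu_{10}$,
contrary to Observation 1. The second assertion follows in the same way from
$\{X\supseteq x\}$ and $\nu_{00}\preceq\nu_{01}$. Next,
\begin{equation}\label{forced}
\mbox{if every member of $\A$ contains $i$, then $i\notin Z(\B)$.}
\end{equation}
Indeed, if $i\in Z(\B)$, then some maximal nonmember of $\B$ omits $i$, and it
lies in $\A$ by \eqref{minmax}.

\mn
\emph{Step 1: $\A$ contains no singleton.}
Suppose $\{i\}\in\A$. By \eqref{minmax}, no minimal member of $\B$ contains $i$;
that is, $i\notin Z(\B)$. Let $\A'$ be the restriction of $\A$ to
$2^{S\sm\{i\}}$. Then $Z(\A')=Z(\A)\sm\{i\}$ still meets $Z(\B)$. Since $\mu$
and $\mu_{\{i\}}$ are PA,
\[
\mu(\B)\geq\mu_{\{i\}}(\B)\geq\mu_{\{i\}}(\B\mid\ov{\A'})
=\mu(\B\mid\ov{\A})=\mu(\B).
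\]
So $\A'$ and $\B$ are independent under $\mu_{\{i\}}$. Putting an independent
fair bit at $i$ gives a smaller counterexample.

\mn
\emph{Step 2: all minimal members of $\A$ are pairs.}
Since $S\in\B$, \eqref{minmax} gives $S\notin\min(\A)$. Suppose
$S\sm\{j\}\in\min(\A)$. Then $S\sm\{j\}\notin\B$, so every member of $\B$
contains $j$, and $j\notin Z(\A)$ by \eqref{forced}. Thus $S\sm\{j\}$ is the only
minimal member of $\A$, and \eqref{forced} gives $Z(\A)\cap Z(\B)=\0$, a
contradiction.

\medskip
So $\min(\A)$ and $\min(\B)$ are graphs on $S$, and by \eqref{minmax} they have
no common edge.

\mn
\emph{Step 3: $\A$ contains every triple.}
If $S\sm\{j\}\notin\A$, then $\min(\A)$ is a star with center $j$, and
$j\notin Z(\B)$ by \eqref{forced}. The star is not a single edge, since then
\eqref{forced} would give $Z(\A)\cap Z(\B)=\0$. So its set of leaves, $L$, has
size at least two. Now $S\sm L$ is a maximal nonmember of $\A$, and hence lies in
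$\B$. As $j\notin Z(\B)$, the set $S\sm(L\cup\{j\})$ also lies in $\B$. This set
has at most one element, contradicting Step 1.

\mn
\emph{Step 4: counting.}
A pair outside $\A$ is now a maximal nonmember of $\A$, so it lies in $\B$. Thus
$\min(\A)$ and $\min(\B)$ form a two-coloring of the edges of $K_4$, and by
Step 3 no triangle is monochromatic. The color classes are then either a perfect
matching and a four-cycle, or two paths with three edges each. In either case,
\begin{equation}\label{onematching}
\mbox{at most one perfect matching of $K_4$ uses both colors.}
\end{equation}
With $w=\mu(|X|\leq1)$, independence of $\A$ and $\B$ says
\begin{equation}\label{indep}
w\,\mu(|X|\geq3)=\sum_{e\in\min(\A)}\ \sum_{f\in\min(\B)}\mu(e)\mu(f).
\end{equation}
(Here $\mu(e)=\pr(X=e)$, and we will write $ij$ for $\{i,j\}$, and so on.)

Let $S=\{i,j,k,l\}$. Positive correlation of $X_i$ and $X_jX_k$ under
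$\mu_{\{l\}}$ reads
\[
\mu(ijk)\,[\mu(\0)+\mu(j)+\mu(k)]\geq\mu(jk)\,[\mu(i)+\mu(ij)+\mu(ik)],
\]
so, by strict positivity,
\begin{equation}\label{triangle}
w\,\mu(ijk)>\mu(jk)\,[\mu(ij)+\mu(ik)].
\end{equation}
Taking $jk$ to be the edge of the minority color in $ijk$, we see that
$w\,\mu(ijk)$ exceeds the sum of the terms in \eqref{indep} with $e\cup f=ijk$.

Now let $e,f$ be disjoint edges, and let $R$ be the total mass of the other four
edges. Applying \eqref{triangle} to the two triples containing $e$ gives
\[
\pr(e\sub X,\ f\not\sub X)\geq\mu(e)\,(w+R)/w.
\]
Also $\pr(f\sub X,\ e\not\sub X)\geq\mu(f)$, and the probability that $X$
contains neither $e$ nor $f$ is $w+R$. So positive correlation of $\{e\sub X\}$
and $\{f\sub X\}$ yields
\[
w\,\mu(S)\geq\mu(e)\mu(f).
\]
By \eqref{onematching}, this accounts for all remaining terms of \eqref{indep}.
Summing, we find that the left side of \eqref{indep} exceeds the right.\done

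\mn
\emph{\textbf{Proof of Theorem~\ref{TDCA} for $|S|\leq4$.}}
The main point is that, for a strictly positive dFKG $\mu$ on at most four sites
and independent $\A,\B$,
\begin{equation}\label{main}
\Delta(\beta)\leq0\ \mbox{ for every increasing submodular $\beta$.}
\end{equation}
We may again assume $|S|=4$. Two reductions will be used.

\mn
\emph{Observation 3.}
An increasing submodular function of at most two sites is additive. An
increasing submodular function on $2^T$, where $|T|=3$, is an additive function
plus a nonnegative multiple of the function $m$ in \eqref{mdef}.

\mn
\emph{Proof.}
Let $T=\{i,j,k\}$ and expand $\beta$ as in \eqref{expand}. Then
\begin{align*}
c_i&=\beta(T)-\beta(jk)\geq0,\\
c_{ij}&=\beta(ik)+\beta(jk)-\beta(T)-\beta(k)\geq0,\\
c_{ij}+c_T&=\beta(i)+\beta(j)-\beta(ij)-\beta(\0)\geq0.
\end{align*}
So $\beta$ is additive if $c_T\geq0$, and $\beta+c_Tm$ is additive if $c_T<0$.
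A function of at most two sites has $c_T=0$.\qed

\mn
\emph{Observation 4.}
Let $\beta$ be increasing and submodular, and set
$\beta^i(x)=\beta(x\cup\{i\})$. If every member of $\B$ (or every member of $\A$)
contains $i$, then $\Delta(\beta)\leq\Delta(\beta^i)$.

\mn
\emph{Proof.}
The function $\varphi=\beta^i-\beta$ is decreasing and vanishes on $\B$. By
\eqref{cells}, $\Delta(\varphi)$ is a positive multiple of
$\nu_{00}(\varphi)-\nu_{10}(\varphi)$, which is nonnegative by
Observation~1.\qed

\medskip
Note that $\beta^i$ is increasing, submodular, and does not depend on site $i$.
By Lemma~\ref{Lfour}, the sets $I=Z(\A)$ and $J=Z(\B)$ are disjoint. So either
$|I|=|J|=2$, or we may assume $|J|=1$.

\mn
\emph{Case 1: $|I|=|J|=2$.}
If $\A=\{I\sub X\}$ or $\B=\{J\sub X\}$, then two applications of Observation 4
replace $\beta$ by a function of two sites, and Observations 2 and 3 give
\eqref{main}. Otherwise $\A=\{X\cap I\neq\0\}$ and $\B=\{X\cap J\neq\0\}$. Then
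\[
\psi(x):=\beta(x\cap I)+\beta(x\cap J)-\beta(\0)
\]
is at least $\beta(x)$, with equality outside $\A\B$, so
$\Delta(\beta)\leq\Delta(\psi)$. But $\psi$ is additive by Observation 3, so
$\Delta(\psi)\leq0$.

\mn
\emph{Case 2: $J=\{j\}$.}
Let $T=S\sm\{j\}$. By Observations 2--4 it is enough to show $\Delta(m)\leq0$.
Let $\lambda_0$ and $\lambda_1$ be the laws of $X\cap T$ given $X_j=0$ and
$X_j=1$, and put $d=\lambda_1-\lambda_0$. Then $\lambda_0$ is PA,
$\lambda_0\preceq\lambda_1$, and $\lambda_0(\A)=\lambda_1(\A)=p$. Let
$F=\{i\in T:\{i\}\in\A\}$. On $2^T$, the function $2-m$ is $2$ at $\0$, is $1$ at
singletons, and vanishes elsewhere. Hence
\[
\frac{-\Delta(m)}{q(1-q)}=\frac{\Delta(2-m)}{q(1-q)}
=-2p\,d(\0)-p\sum_{i\in T\sm F}d(i)+(1-p)\sum_{i\in F}d(i).
\]
Since $\lambda_0\preceq\lambda_1$, we have $d(\0)+\sum_{i\in T\sm F}d(i)\leq0$
and $\rho:=\lambda_1(\0)/\lambda_0(\0)\leq1$. Positive correlation of $X_i$ and
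$X_j$ under $\mu_{T\sm\{i\}}$ gives $\lambda_1(i)\geq\rho\lambda_0(i)$.
Therefore
\[
\frac{-\Delta(m)}{q(1-q)}\geq-p\,d(\0)+(1-p)\sum_{i\in F}d(i)
\geq(1-\rho)\Big[p\,\lambda_0(\0)-(1-p)\sum_{i\in F}\lambda_0(i)\Big].
\]
The decreasing events $\ov{\A}$ and $\{x:x\sub F\}$ in $2^T$ have only $\0$ in
common. As $\lambda_0$ is PA,
\[
\lambda_0(\0)\geq(1-p)\Big[\lambda_0(\0)+\sum_{i\in F}\lambda_0(i)\Big].
\]
This gives $\Delta(m)\leq 0$ and completes the proof of \eqref{main}.

\medskip
Now let $\mu$ be dFKG and let $\beta$ be increasing and submodular. By density
we may assume $\mu$ is strictly positive. Fix $\eps>0$, and put
$\gamma=\beta+\eps\one_{\{x\neq\0\}}$. We claim that $\mu^{t\gamma}$ is dFKG for
all $t\geq0$. The set of such $t$ is closed and contains $0$, so it is enough to
show that if it contains $s$, then it contains an interval $[s,s')$ with $s'>s$.

Consider the finitely many covariances of pairs $\A,\B\sub2^{S\sm A}$ under the
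measures $(\mu^{t\gamma})_A$. Those that are positive at $t=s$ stay positive for
a while. If one vanishes at $t=s$, apply \eqref{deriv} and \eqref{main} to the
strictly positive dFKG measure $(\mu^{s\gamma})_A$. The derivative at $s$ is
\[
-\Delta(\gamma)\geq-\eps\Delta(\one_{\{x\neq\0\}})
=\eps\,pq\,(\mu^{s\gamma})_A(\0)>0.
\]
This proves the claim. Taking $t=1$ and letting $\eps\to0$, we find that
$\mu^\beta$ is PA.\done

\mn
\emph{\textbf{Proof of Lemma~\ref{Ltest}.}}
Expand $\beta$ as in \eqref{expand}, and fix a nonempty $B\sub T$ with $c_B<0$.
Let $n=|S|$ and let $\kappa\in(0,1/2)$ be small. Implied constants will depend
only on $n$ and $\beta$.

For each $e\sub S$ of size one or two, \emph{other than} $\{a,b\}$, take an
independent Bernoulli variable $\xi_e$, with mean $1/2$ if $|e|=1$ and mean
$\kappa$ if $|e|=2$. Let $\pi$ be the law of
\[
X=\bigcup\{e:\xi_e=1\}.
\]
(Such measures are Poisson representable in the sense of \cite{FGS}, where they
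are shown to be dFKG.) As $\kappa\to0$, $\pi$ tends to the uniform measure.
Conditioning on $0_A$ just deletes the $\xi_e$ with $e\cap A\neq\0$.

\mn
\emph{Observation 5.}
Let $A\sub S$ and $\A,\B\sub 2^{S\sm A}$. Unless $\A$ and $\B$ are the events
$\{a\in X\}$ and $\{b\in X\}$ in some order,
\[
\Cov_{\pi_A}(\one_\A,\one_\B)\geq 4^{-n^2}\kappa/2.
\]

\mn
\emph{Proof.}
We can choose $i\in Z(\A)$ and $j\in Z(\B)$, possibly equal, with
$e:=\{i,j\}\neq\{a,b\}$. Let $D_\A=\pr(\A\mid\xi_e=1)-\pr(\A\mid\xi_e=0)$, and
define $D_\B$ likewise. Conditioning on $\xi_e$ and applying Harris' Inequality to
the other variables shows that the covariance is at least
$\Var(\xi_e)D_\A D_\B$. Here $\Var(\xi_e)\geq\kappa/2$.

Choose $x\sub S\sm A$ with $x\notin\A$ and $x\cup\{i\}\in\A$. With probability at
least $2^{-n^2}$, the variables other than $\xi_e$ that equal $1$ are exactly the
$\xi_{\{v\}}$ with $v\in x$. In that case $\A$ holds if and only if $\xi_e=1$. So
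$D_\A\geq2^{-n^2}$, and the same goes for $D_\B$.\qed

\medskip
Let $C=B\cup\{a,b\}$, and define a signed measure $\sigma$ on $2^S$ by
\[
\sigma(x)=(-1)^{|x\cap C|}\,\one_{\{x\supseteq S\sm C\}}.
\]
Then $\sigma(0_A)=0$ if $A\not\sub C$, while
$\sigma(0_A)=\sum_{y\sub C\sm A}(-1)^{|y|}$ if $A\sub C$. So
$\sigma(0_A)=\one_{\{A=C\}}$, and in particular $\sigma$ has total mass zero. For
small $\kappa$,
\[
\mu:=\pi+\kappa^{3/2}\sigma
\]
is therefore a strictly positive probability measure. Passing from $\pi_A$ to
$\mu_A$ changes covariances by $O(\kappa^{3/2})$, so those in Observation 5 stay
positive.

It remains to consider $X_a$ and $X_b$ under $\mu_A$, for $A\sub T$. With
$r_A=\frac12(1-\kappa)^{|T\sm A|}$, we have $\mu(0_A)=\pi(0_A)$ and
\begin{align*}
\mu(0_{A\cup\{a\}})&=\mu(0_{A\cup\{b\}})=r_A\,\pi(0_A),\\
\mu(0_{A\cup\{a,b\}})&=r_A^2\,\pi(0_A)+\kappa^{3/2}\one_{\{A=B\}}.
\end{align*}
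So the covariance of $X_a$ and $X_b$ under $\mu_A$ is positive if $A=B$, and zero
otherwise. Thus $\mu$ is dFKG, and, since $B\neq\0$, $X_a$ and $X_b$ are
independent under $\mu$.

Let $\Delta$ refer to this independent pair. The same formulas give, for
$A\sub T$,
\begin{equation}\label{DeltaA}
\Delta(\one_{0_A})=\pi(0_A)(r_A-r_\0)^2+\kappa^{3/2}\one_{\{A=B\}}
=\kappa^{3/2}\one_{\{A=B\}}+O(\kappa^2).
\end{equation}
Hence
\[
\Delta(\beta)=-\sum_{\0\neq A\sub T}c_A\Delta(\one_{0_A})
=-c_B\kappa^{3/2}+O(\kappa^2),
\]
which is positive for small $\kappa$.\done

\mn
\emph{\textbf{Proof of Theorem~\ref{TDCA} for $|S|\geq5$.}}
Apply Lemma~\ref{Ltest} with $|T|=3$ and $\beta=m$, and leave any further sites
empty. The resulting $\mu$ is dFKG. By \eqref{deriv}, $X_a$ and $X_b$ are
negatively correlated under $\mu^{tm}$ for small $t>0$, so $\mu$ is not
DCA.\done

\mn
\emph{The example on $\Z$.}
Identify the five sites of this $\mu$ with $P=\{0,1,3,7,15\}$. Put an independent
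copy of $X$ on each translate of $P$, and let $Y$ be the union. Then $Y$ is
translation invariant and finitely dependent, and it is dFKG by \eqref{union}.

The nonzero differences of $P$ are distinct, so any other translate meets $P$ in
at most one point. Thus $Y\cap P$ is distributed as $X\cup W$, where $W$ is
independent of $X$ and has a product law. The numbers $\theta_v=\pr(v\notin W)$
tend to $1/16$ as $\kappa\to0$. The variables $Y_a$ and $Y_b$ are independent,
and passing from $X$ to $X\cup W$ multiplies $\Delta(\one_{0_A})$ by
$\theta_a\theta_b\prod_{v\in A}\theta_v$. By \eqref{DeltaA} we still have
$\Delta(m)>0$ for small $\kappa$, so $Y\cap P$ is not DCA.

\mn
\emph{\textbf{Proof of Theorem~\ref{Tspin}.}}
Suppose first that the rates have the stated form and $S$ is finite. If
$c_\0=0$ in each birth rate, then dFKG is preserved by
\cite[Theorem 1.8(a)]{Liggett}. Constant birth rates preserve dFKG by
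\eqref{union}. The two may be combined by the Trotter product formula
\cite[Proposition 1.14]{Liggett}: if two generators on a finite state space each
preserve a closed set of measures, then so does their sum. For infinite $S$, set
the rates to zero outside a finite set $\Lambda$. The resulting systems preserve
dFKG by the finite case, and their laws at any fixed time converge to that of the
original system as $\Lambda\uparrow S$ \cite[Section I.3]{IPS}.

For the converse, suppose dFKG is preserved. Fix $u$, choose $a,b$ with
$N_u,N_a,N_b$ pairwise disjoint, and let $T=N_u\sm\{u\}$. All our initial sets
will lie in $N_u\cup\{a,b\}$, so at time $0$ the rates at $a$ and $b$ are not
random. Let $M(t)$ be the $2\times2$ matrix with entries
\[
M_{ij}(t)=\pr(X_a=i,\ X_b=j,\ X_u=0\mbox{ at time }t).
\]
By the dFKG property, $\det M(t)\geq0$. So if $\det M(0)=0$, the derivative of
$\det M$ at $0$ is nonnegative.

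Only flips at $a$, $b$ and $u$ contribute to $M'(0)$. Those at $a$ and $b$
contribute $QM(0)+M(0)Q'$ for some constant matrices $Q,Q'$. Their contribution to
the derivative of the determinant is thus a multiple of $\det M(0)=0$. Flips at
$u$ contribute the matrix with entries
\[
K_{ij}=\E[\delta_u;\,X_a=i,X_b=j,X_u=1]-\E[\beta_u;\,X_a=i,X_b=j,X_u=0].
\]
So, for any dFKG initial law of this kind with $\det M(0)=0$,
\begin{equation}\label{det}
K_{11}M_{00}+K_{00}M_{11}-K_{10}M_{01}-K_{01}M_{10}\geq0,
\end{equation}
where everything is evaluated at time $0$.

\mn
\emph{Births.}
If $\beta_u$ is not additive, start with $u$ empty and with the measure of
Lemma~\ref{Ltest} on $T\cup\{a,b\}$. Then $\det M(0)=0$, and the left side of
\eqref{det} is $-\Delta(\beta_u)<0$, a contradiction.

\mn
\emph{Deaths.}
Let $v\in T$ and $y\sub T\sm\{v\}$, and put
$g=\delta_u(y\cup\{v\})-\delta_u(y)$. Start with $X\cap(T\sm\{v\})=y$, with
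$X_u=X_a$ a fair bit, and with $X_v=X_b$ an independent fair bit. This law is
dFKG by \eqref{union}. Here $M_{00}=M_{01}=1/4$ and $M_{10}=M_{11}=0$, so
\eqref{det} says $g/16\geq0$.

Now change the initial law by setting $X_u=X_a=1$. Then $\Cov(X_u,X_b)$ vanishes
at time $0$, and its derivative there is $-\Cov(\delta_u,X_b)=-g/4$. As the
covariance must stay nonnegative, $g\leq0$. Thus $g=0$ for all $v$ and $y$, and
$\delta_u$ is constant.\done

\mn
\emph{\textbf{Proof of Corollary~\ref{Csmall}.}}
Consider a system whose only nonzero rate is an increasing submodular $\beta_u$,
started from a dFKG measure $\mu$. If $u\notin A$, then conditioning on $0_A$
commutes with the evolution, and the conditional law at time $t$ is PA by the
theorem of \cite{Harris2}. If $u\in A$, then the conditional law is
$(\mu_A)^{t\beta_u}$.

For $|S|\leq5$, this last measure lives on at most four sites, and so is PA by
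Theorem~\ref{TDCA}. The Trotter formula then lets us combine birth rates at
different sites with each other and with constant death rates.

For $|S|\geq6$, take $\beta_u=m$, and start from the five-site counterexample to
DCA, placed on $S\sm\{u\}$, with all other sites empty. The law at a small time
$t>0$, given that $u$ is empty, is not PA.\done

\end{document}
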